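# Which complex potentials support families of solitons?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dohnal and Siegl proved that an antilinear symmetry keeps bifurcating nonlinear eigenvalues real. For the one-dimensional nonlinear Schrödinger equation, Nixon and Yang conjectured a converse: only real, PT-symmetric and Wadati potentials support continuous families of solitons. We prove this for every real-analytic potential with real part bounded below and a generic nonlinearity. As a consequence we classify the potentials for which a real eigenvalue stays real under every nonlinearity. We also disprove the conjecture in its original form: it fails for the cubic nonlinearity, and for every analytic nonlinearity with a nonzero cubic term.

## 1. Introduction

Consider
$$-\psi''+V(x)\psi+f(|\psi|^2)\psi=\mu\psi,\qquad x\in\mathbb R, \tag{1}$$
with $V=A+iB$ complex and $f$ real. Because of phase invariance, (1) is overdetermined by one real equation when $\mu$ is real and fixed. Localized solutions are therefore expected only at isolated real $\mu$. Three exceptional classes of potentials are known:

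* **real:** $B=0$;
* **PT-symmetric:** $V(x_0-x)=\overline{V(x)}$ for some $x_0$;
* **Wadati:** $V=c-g^2+ig'$ for a real function $g$ and a real constant $c$.

### Previous results

Dohnal and Siegl [1] proved that, under an antilinear symmetry such as PT, the branch bifurcating from a simple real eigenvalue stays real. Yang [2] showed formally that a real branch requires infinitely many conditions on $V$, and argued that PT symmetry is necessary. Families in asymmetric Wadati potentials were then found numerically [3], and Konotop and Zezyulin [4] explained them by a first integral. Formal expansions of these families are in [5, 6].

Nixon and Yang [5] showed, under an assumption on the form of the first integral, that among non-real potentials only Wadati potentials have one. They conjectured that these are "the only one-dimensional non-PT-symmetric complex potentials that admit soliton families". A fourth class was proposed in [7], but asymptotic and numerical evidence indicates that its solitons are only approximate [8]. The recent numerical study [9] supports the conjecture. I know of no earlier proof or counterexample.

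A related question is which PT-symmetric potentials support families of *asymmetric* solitons. Yang conjectured that no non-real ones do, and then found exceptions of Wadati form [10].

### Setting

Except in Section 5, $V$ is real-analytic on $\mathbb R$ and $A$ is bounded below. No growth condition is imposed. Let $H=-\partial_x^2+V$ on $D=\{u\in L^2:-u''+Vu\in L^2\}$, with the graph norm.

By Kato's theorem [11, §VII.2], $C_c^\infty$ is a core for $H$, and $H^*$ is the same operator with $\overline V$ in place of $V$. Hence $D\subset H^1$ continuously and $\int (Hu)v=\int uHv$. If $H-\mu$ is Fredholm, its range is the annihilator of its kernel under this bilinear pairing, so its index is zero.

Let $\mathcal N$ be the Fréchet space of real $f\in C^\infty[0,\infty)$ with $f(0)=0$. A **soliton** is a solution $(\mu,\psi)\in\mathbb R\times(D\setminus\{0\})$ of (1) with $H-\mu$ Fredholm. For decaying $V$, the Fredholm condition means $\mu<0$. A soliton is **PT-symmetric** if $\psi(x_0-x)=e^{i\theta}\overline{\psi(x)}$ for some $x_0,\theta$. This forces $V$ to be PT-symmetric.

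### New results

**Theorem 1 (the conjecture holds for generic nonlinearities).** *Suppose $V$ is neither real nor Wadati. There is a residual set $\mathcal R_V\subset\mathcal N$ such that, for $f\in\mathcal R_V$, equation (1) has, up to phase, at most countably many solitons that are not PT-symmetric.*

There is no restriction on the size or shape of the solitons. For such $V$ and $f$, there is no soliton family unless $V$ is PT-symmetric, and there is never a family of asymmetric solitons.

Next, let $\mu_0$ be a real, isolated, algebraically simple eigenvalue of $H$. Its eigenfunction can be normalized by $\int\psi_0^2=1$. For small $s\ge0$, the problem
$$Hu+f(s|u|^2)u=\mu u,\qquad \int u\psi_0=1$$
has a unique solution $(\mu_f(s),u_f(s))\in\mathbb C\times D$ near $(\mu_0,\psi_0)$. Then $\psi=\sqrt s\,u_f(s)$ is the bifurcating branch of (1). We call the branch *real* if $\mu_f(s)\in\mathbb R$ for all small $s$.

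**Theorem 2 (converse of the Dohnal–Siegl theorem).** *The following are equivalent.*

(a) *$V$ is real, PT-symmetric or Wadati.*

(b) *The branch is real for every $f\in\mathcal N$.*

(c) *The branch is real for every polynomial $f\in\mathcal N$.*

*If these fail, there are $n$ and a nonzero polynomial $P$ such that $\mu_f(s)\notin\mathbb R$ for all small $s>0$ whenever $P(f'(0),\dots,f^{(n)}(0))\neq0$.*

**Theorem 3 (the conjecture fails for the cubic nonlinearity).** *Let $f\in\mathcal N$ be analytic at $0$ with $f'(0)\ne0$, for example $f(s)=\pm s$. There is a bounded real-analytic potential $V$, asymptotically periodic at $\pm\infty$, such that:*

* *$V$ is neither real, nor PT-symmetric, nor Wadati;*
* *$0$ is an isolated, algebraically simple eigenvalue of $H$;*
* *a continuous family of exponentially localized solitons $(\mu,\psi_\mu)$, $0<\mu<\mu_+$, bifurcates from this eigenvalue.*

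Section 5 gives a second, elementary counterexample for the cubic equation, whose potential consists of two point interactions.

The set $\mathcal R_V$ depends on $V$. The case of the cubic nonlinearity with a *smooth decaying* potential is not decided here.

## 2. Proof of Theorem 1

We use the transversality method of Smale [12], with $f$ as the parameter. The difficulty is that a variation of $f$ acts in the same way at all points where $|\psi|$ has the same value. We separate these points by taking $f$ nowhere analytic. Such functions form a residual subset of $\mathcal N$, by Morgenstern's theorem [13].

If $V$ is a non-real constant, there are no solitons, because $\int B|\psi|^2=0$. So assume $V$ is nonconstant. Then at most countably many reflections $x\mapsto x_0-x$ leave $V$ invariant.

A *sector* is either $L^2$, or the space of even functions or of odd functions for one of these reflections. A nonzero $L^2$ function has at most one centre of symmetry. So each soliton lies in a smallest sector, which we call its sector.

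The map
$$\Phi(f,\mu,\psi)=(H-\mu)\psi+f(|\psi|^2)\psi$$
preserves sectors. At a soliton its derivative in $\psi$ is the real-linear operator
$$L\xi=(H-\mu+f(|\psi|^2))\xi+2f'(|\psi|^2)\operatorname{Re}(\bar\psi\xi)\psi .$$
This is a compact perturbation of $H-\mu:D\to L^2$. It is Fredholm of index zero in every sector containing $\psi$.

**Proposition 4.** *Let $f$ be nowhere analytic, and let $(\mu,\psi)$ be a soliton that is not PT-symmetric. If the derivative of $\Phi$ in $(f,\psi)$ is not onto in the sector of $\psi$, then $V$ is real or Wadati.*

*Proof.* The range is closed, since it contains the range of $L$. So there is $\eta\neq0$ in the sector with $\operatorname{Re}\int\eta\,(L\xi+h(|\psi|^2)\psi)=0$ for all $h\in\mathcal N$ and all $\xi\in D$ in the sector. By parity this holds for all $\xi\in D$. Thus $\eta\in D$ is smooth, and
$$(H-\mu+f(|\psi|^2))\eta+2f'(|\psi|^2)\operatorname{Re}(\eta\psi)\bar\psi=0, \tag{2}$$
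$$\int h(|\psi|^2)\operatorname{Re}(\eta\psi)\,dx=0\qquad(h\in\mathcal N). \tag{3}$$

**Step 1: polar form.** Put $r=|\psi|$ and $J=\operatorname{Im}(\bar\psi\psi')$. Where $r>0$, we have $\psi'/\psi=r'/r+iJ/r^2$, and (1) becomes
$$r''=\frac{J^2}{r^3}+(A-\mu+f(r^2))r,\qquad J'=Br^2. \tag{4}$$
The Wronskian $w=\eta'\psi-\eta\psi'$ is integrable, and $w'=2r^2f'(r^2)\operatorname{Re}(\eta\psi)$ is real. Hence $w$ is real.

Write $\eta\psi=r\alpha+ir^2\beta$ with $\alpha,\beta$ real. The imaginary and real parts of $(\eta\psi)'=w+2\eta\psi\,\psi'/\psi$ give
$$\beta'=\frac{2\alpha J}{r^3},\qquad r\alpha'-r'\alpha+2J\beta=w .$$
Differentiating the second identity and the first equation of (4), we get
$$\alpha''=\Theta\alpha-2B\beta r,\qquad r'''=\Theta r'+A'r+\frac{2BJ}{r},$$
where $\Theta=r''/r+2r^2f'(r^2)-4J^2/r^4$. Therefore $d:=\alpha'r'-\alpha r''$ satisfies an equation in which $f$ does not appear:
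$$d'=-2B\beta rr'-\alpha\Big(A'r+\frac{2BJ}r\Big). \tag{5}$$

**Step 2: the amplitude as independent variable.** Since $r\to0$ at infinity, Sard's theorem gives an open interval $I\subset(0,\max r)$ whose preimage consists of finitely many branches $x=x_i(r)$, $r\in I$, on each of which $p_i:=r'(x_i)\neq0$. After shrinking $I$, any two of the functions $|p_i|$ are either identical or nowhere equal.

Let $F(r)=\int_0^{r^2}f$. On each branch define $e=p^2-F$ and $\gamma=\alpha/p$. With a dot for $d/dr$, Step 1 gives
$$\begin{aligned}
\dot x&=\frac1p,& \dot J&=\frac{Br^2}{p},& \dot e&=\frac{2J^2}{r^3}+2(A-\mu)r,\\
\dot\gamma&=\frac d{p^3},& \dot\beta&=\frac{2\gamma J}{r^3},& \dot d&=-2B\beta r-\gamma\Big(A'r+\frac{2BJ}r\Big),
\end{aligned}\tag{6}$$
where $p=\pm\sqrt{e+F}$. Collect the variables $x_i,J_i,e_i,\gamma_i,\beta_i,d_i$ of all branches in a vector $Y$. Then
$$\dot Y=X(r,Y,F(r))$$
with $X$ real-analytic.

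Taking $h$ in (3) supported in $\{r^2:r\in I\}$ gives $\sum_i\operatorname{sgn}(p_i)\gamma_i=0$ on $I$. Differentiation gives $\sum_i d_i|p_i|^{-3}=0$.

**Step 3: separation of different slopes.** Define
$$S_n(Y,F)=\sum_i d_i(e_i+F)^{-n-3/2}.$$
We claim that every $S_n$ vanishes identically along the solution. We have just proved this for $n=0$.

Suppose that $S_n$ vanishes identically but $S_{n+1}\neq0$ at some $r_0\in I$. Since $\partial_FS_n=-(n+\frac32)S_{n+1}$, the implicit function theorem gives $F(r)=\Xi(Y(r))$ near $r_0$, with $\Xi$ analytic. Then $Y$ solves the analytic equation $\dot Y=X(r,Y,\Xi(Y))$. So $Y$, $F$ and $f(r^2)=\dot F/(2r)$ are analytic near $r_0$. This contradiction proves the claim.

By the Vandermonde determinant,
$$\sum_{j:\ |p_j|\equiv|p_i|}d_j=0\quad\text{on }I,\text{ for each }i. \tag{7}$$

**Step 4: equal slopes force a symmetry.** Suppose $|p_i|\equiv|p_j|$ with $i\ne j$. Then $x_j=\sigma(x_i)$ for an isometry $\sigma(x)=\pm x+x_0$ other than the identity, and $r\circ\sigma=r$ on $x_i(I)$.

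Put $\tilde J=J\circ\sigma$ and $\Delta=A\circ\sigma-A$. By (4), on this interval
$$\tilde J^2-J^2+r^4\Delta=0,\qquad J'=Br^2,\qquad \tilde J'=\pm(B\circ\sigma)r^2 .$$
Suppose $\Delta\neq0$ at some point. Differentiating the first identity expresses $r'$ there as an analytic function of $(x,r,J,\tilde J)$. So $(r,J,\tilde J)$ locally solves an analytic system and is analytic in $x$. By (4), $f(r^2)$ is analytic in $x$. Since $r'\ne0$, $f$ is analytic on an interval, a contradiction.

Hence $\Delta=0$, and $\tilde J=\pm J$ with a fixed sign on a subinterval. There, $\psi\circ\sigma=e^{i\theta}\psi$ or $\psi\circ\sigma=e^{i\theta}\bar\psi$. By (1), $V\circ\sigma=V$ or $V\circ\sigma=\overline V$, respectively. The identity for $V$ extends to $\mathbb R$ by analyticity. The identity for $\psi$ then extends by uniqueness for the ODE.

Since $\psi\in L^2$, $\sigma$ is a reflection, and it is the only reflection preserving $r$. Since $\psi$ is not PT-symmetric, we must have $V\circ\sigma=V$ and $\psi\circ\sigma=\pm\psi$. By the choice of sector, $\eta$ has the same parity as $\psi$. So $\alpha$ and $d$ are even, and $d_i=d_j$.

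Each sum in (7) is therefore $d_i$ or $2d_i$. Thus $d=0$ on every branch.

**Step 5: the form of $V$.** Fix a branch. By (6), $\gamma$ is constant, and $G=\beta+\gamma J/r^2$ satisfies
$$G'=\gamma B,\qquad \gamma A'+2BG=0 .$$
If $\gamma\neq0$, then $g=G/\gamma$ satisfies $g'=B$ and $(A+g^2)'=0$. Extend $g$ to $\mathbb R$ as a primitive of $B$. By analyticity $A+g^2$ is constant on $\mathbb R$, so $V$ is Wadati.

If $\gamma=0$, then $\alpha=0$ and $\beta=G$ is constant. This constant is nonzero, since a nonzero solution of (2) cannot vanish on an interval. Hence $B=0$ on the branch, and so on $\mathbb R$. ∎

*Proof of Theorem 1.* Fix a sector. Let $Z$ be the set of triples $(f,\mu,\psi)$ such that $(\mu,\psi)$ is a soliton for $f$ in this sector and the full derivative of $\Phi$ is onto.

At a point of $Z$, the derivative remains onto when the variations of $f$ are restricted to a suitable finite-dimensional space $E\subset\mathcal N$. This property and the Fredholm property persist nearby. Choose a small neighbourhood $\mathcal U\times\mathcal B$ of the point, with $\mathcal U\subset\mathcal N$ open and $\mathcal B$ a closed ball. Let $\mathcal C$ be the set of $f\in\mathcal U$ for which $\Phi(f,\cdot)$ has a zero in $\mathcal B$ at which $\partial_{(\mu,\psi)}\Phi$ is not onto.

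Fredholm maps are locally proper, so $\mathcal C$ is closed in $\mathcal U$. It also has empty interior. Indeed, for $f_1\in\mathcal U$, the zeros of $(h,\mu,\psi)\mapsto\Phi(f_1+h,\mu,\psi)$ with $h\in E$ small and $(\mu,\psi)$ near $\mathcal B$ form a smooth finite-dimensional manifold. By Sard's theorem almost every $h$ is a regular value of its projection to $E$, and for such $h$ we have $f_1+h\notin\mathcal C$.

Countably many of these neighbourhoods cover $Z$, and there are countably many sectors. Let $\mathcal R_V$ consist of the nowhere analytic $f$ outside all the corresponding sets $\mathcal C$. This set is residual.

Let $f\in\mathcal R_V$, and take a soliton that is not PT-symmetric. By Proposition 4 it gives a point of $Z$ in its own sector. Hence $\partial_{(\mu,\psi)}\Phi$ is onto there, and it has index one. The nearby solutions in that sector form a curve, which must be the phase orbit. So the orbit is isolated in its sector. By separability there are at most countably many such orbits. ∎

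## 3. Proof of Theorem 2

Fix $R>\|\psi_0\|_\infty^2$. Let $\mathcal Q$ be a small ball about $0$ in the space of real $q\in C^1[0,R]$ with $q(0)=0$, normed by $\|q'\|_\infty$. For $q\in\mathcal Q$, the implicit function theorem solves
$$Hu+q(|u|^2)u=\mu u,\qquad\int u\psi_0=1$$
uniquely near $(\mu_0,\psi_0)$. The function $m[q]=\operatorname{Im}\mu$ is $C^1$ on $\mathcal Q$. It is real-analytic on the intersection of $\mathcal Q$ with each finite-dimensional space of polynomials. Also $\operatorname{Im}\mu_f(s)=m[f(s\,\cdot)]$.

**(b)⇒(c)** is trivial.

**(c)⇒(b).** For a polynomial $q\in\mathcal Q$, the function $s\mapsto m[q(s\,\cdot)]$ is analytic on $[0,1]$ and vanishes near $0$. So $m[q]=0$. By density, $m\equiv0$.

**(b)⇒(a).** If $V$ is neither real nor Wadati, take $f\in\mathcal R_V$. Its branch contains uncountably many solitons that are distinct up to phase. By Theorem 1 one of them is PT-symmetric, and hence so is $V$.

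**(a)⇒(b).** The real case is clear. In the PT-symmetric case we argue as in [1]. For a suitable sign, $u\mapsto\pm\overline{u(x_0-\cdot)}$ fixes $\psi_0$. It maps a solution with eigenvalue $\mu$ to one with eigenvalue $\bar\mu$, so uniqueness gives $\mu=\bar\mu$.

In the Wadati case we adapt the first integral of [4]. The function $g$ is bounded because $A$ is bounded below, and $c-H=(\partial+ig)(\partial-ig)$. Put $\varphi=u'-igu$. Then $\varphi'+ig\varphi=(c+q(|u|^2)-\mu)u$. So $\varphi\in H^1$ and
$$(|\varphi|^2)'=\big(c+q(|u|^2)-\operatorname{Re}\mu\big)(|u|^2)'+2\operatorname{Im}\mu\,\operatorname{Im}(u\bar\varphi).$$
Integration gives $\operatorname{Im}\mu\cdot\operatorname{Im}\int u\bar\varphi=0$. It suffices to show that the second factor is nonzero at $u=\psi_0$.

Let $\varphi_0=\psi_0'-ig\psi_0$. We have $\bar\varphi_0=(\partial+ig)\bar\psi_0$ and $(\partial-ig)\bar\varphi_0=(c-\mu_0)\bar\psi_0$. Hence $H\bar\varphi_0=\mu_0\bar\varphi_0$, so $\bar\varphi_0=\kappa\psi_0$. Here $\kappa\neq0$, since otherwise $|\psi_0|$ would be constant. Finally, $\int\psi_0\bar\varphi_0=\kappa$ has real part $\frac12\int(|\psi_0|^2)'=0$. So its imaginary part is nonzero.

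**The last assertion.** Replacing $f$ by its Taylor polynomial of degree $n$ changes $m[f(s\,\cdot)]$ by $O(s^{n+1})$. Hence
$$\operatorname{Im}\mu_f(s)=\sum_{j=1}^nP_j\big(f'(0),\dots,f^{(j)}(0)\big)s^j+O(s^{n+1}),$$
with polynomials $P_j$ independent of $f$. If (c) fails, some $P_n$ is nonzero. Take $P=P_n$. ∎

## 4. Proof of Theorem 3

We choose periodic backgrounds at $\pm\infty$ whose spectra together enclose a bounded domain $\Omega$. Decaying perturbations of the two tails can then produce an arbitrary holomorphic change of the matching condition on $\Omega$. This lets us solve the matching condition for all $\mu$ at once.

The notation of this section is independent of that of Sections 2 and 3. For a function of $\mu$, write $h^*(\mu)=\overline{h(\bar\mu)}$.

### 4.1. Transfer matrices

The transfer matrix of a potential $v$ on an interval maps $(u,u')$ at the left end to $(u,u')$ at the right end, for solutions of $-u''+vu=\mu u$. Let $\mathcal S$ be the closure, under locally uniform convergence in $\mu\in\mathbb C$, of the transfer matrices of integrable complex potentials on compact intervals. Put
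$$E_+=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad E_-=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad D_\theta=\begin{pmatrix}\theta&0\\0&\theta^{-1}\end{pmatrix}.$$

**Lemma 5.** *$\mathcal S$ contains $\exp X(\mu)$ for every traceless matrix $X$ with polynomial entries.*

*Proof.* We use the Lie bracket argument of geometric control theory. The set $\mathcal S$ is closed under products. It contains the free propagator $P_\ell=\exp\ell(E_+-\mu E_-)$. It contains $e^{tE_-}$ for $t\in\mathbb C$: take $v=t/\ell$ on $[0,\ell]$ and let $\ell\to0$.

For complex $\theta\ne0$, direct multiplication gives
$$e^{(\theta^{-1}-1)E_-/\ell}\,P_\ell\,e^{(\theta-1)E_-/\ell}=D_\theta+O(\ell). \tag{8}$$
So $\mathcal S$ contains $D_\theta$, and hence
$$D_\theta P_\ell D_\theta^{-1}=\exp(\ell\theta^2E_+-\ell\theta^{-2}\mu E_-).$$
Let $\ell\to0$ with $\ell\theta^2=t$, or with $\ell\theta^{-2}=-t$. This gives $e^{tE_+},e^{t\mu E_-}\in\mathcal S$.

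By the Lie product and commutator formulas, the $X$ such that $e^{tX}\in\mathcal S$ for all $t\in\mathbb C$ form a Lie algebra. It contains $E_+$, $E_-$ and $\mu E_-$, which generate $\mathfrak{sl}_2(\mathbb C[\mu])$. ∎

### 4.2. The background and a splitting lemma

Let $K=\{|\mu|\le3/2\}$ and $z_0(\mu)=(\mu-2i)/\sqrt5$. On $|\mu|<2$ we have $z_0\neq0,1$. Apply Lemma 5 to Taylor polynomials of $\log z_0$, and then approximate the potential in $L^1$. This gives a trigonometric polynomial $V_+$, of some period $\ell$, whose monodromy matrix is as close as we like to $D_{\sqrt{z_0}}$ on $|\mu|\le7/4$.

The equation $-u''+V_+u=\mu u$ then has Floquet solutions $e^{-kx}p(x)$ and $e^{kx}\tilde p(x)$ with the following properties:

* $p$ and $\tilde p$ are $\ell$-periodic, and $k,p,\tilde p$ are holomorphic in $\mu$ near $K$;
* their Cauchy data at $0$ are $\mathbf e=(1,m)$ and $\tilde{\mathbf e}$, with $\det(\mathbf e,\tilde{\mathbf e})=1$;
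* $z=e^{-2\ell k}$ is univalent near $K$ and $C^1$-close to $z_0$.

The set
$$\Omega=\{\mu\in K:\ |z|<1,\ |z^*|<1\}$$
is a lens containing $0$. It is bounded by an analytic arc $\Gamma\subset\{|z|=1\}$ and by its mirror image in the real axis. The arcs meet transversally at real points $\mu_\pm$ near $\pm1$. On $\overline\Omega$,
$$\operatorname{Re}k\ge0,\qquad \operatorname{Re}(k+k^*)\gtrsim\operatorname{dist}(\mu,\{\mu_+,\mu_-\}). \tag{9}$$

Let $\mathcal A$ be the closure of the polynomials in the Sobolev space $H^1(\partial\Omega)$. Write $\|\cdot\|$ for its norm and $|\cdot|_\infty$ for the supremum norm. Its elements are continuous on $\overline\Omega$ and holomorphic in $\Omega$. By Runge's theorem it contains all functions holomorphic near $\overline\Omega$. It is a Hilbert space and an algebra, $*$ is an isometry, and
$$\|gh\|\lesssim\|g\|\,|h|_\infty+|g|_\infty\|h\|.$$

Put $a(\mu)=\mu(\mu-\mu_+)^4(\mu-\mu_-)^4$, so that $a^*=a$. By (9), for $t\ge0$,
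$$|e^{-2kt}|_\infty\le1,\qquad\|e^{-2kt}\|\lesssim1+t,\qquad\|a\,e^{-(k+k^*)t}\|\lesssim(1+t)^{-3}. \tag{10}$$

The curve $z(\partial\Omega)$ is piecewise smooth and lies in the closed unit disc. Its length in any disc of radius $\rho$ is $O(\rho)$. Parseval's identity and Carleson's embedding theorem [14, Theorem 9.3] therefore give
$$\Big\|\sum_{n\ge0} c_nz^n\Big\|_{L^2(\partial\Omega)}^2\lesssim\sum_{n\ge0}|c_n|^2. \tag{11}$$
Let $\mathfrak h$ be the Hilbert space of power series $C(w)=\sum_{n\ge0} c_nw^n$ with $\sum(1+n)^2|c_n|^2<\infty$. By (11), $C\mapsto C(z)$ is bounded from $\mathfrak h$ to $\mathcal A$.

**Lemma 6.** *Let $\beta$ be holomorphic and zero-free near $K$. Then*
$$(C,\tilde C)\mapsto\beta C(z)+(\beta\tilde C(z))^*$$
*maps $\mathfrak h^2$ onto $\mathcal A$.*

*Proof.* Let $h\in\mathcal A$ vanish at $\mu_\pm$. The function equal to $(h/\beta)\circ z^{-1}$ on $z(\Gamma)$ and to zero on the rest of the unit circle is in $H^1$ of the circle. So its Cauchy integral $C$ lies in $\mathfrak h$, and for $\mu\in\Omega$,
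$$\beta(\mu)C(z(\mu))=\frac1{2\pi i}\int_\Gamma h(\nu)\,\frac{\beta(\mu)z'(\nu)}{\beta(\nu)(z(\nu)-z(\mu))}\,d\nu .$$
The kernel is $(\nu-\mu)^{-1}$ plus a function holomorphic near $K\times K$.

Construct $\tilde C$ from $h^*$ in the same way. By Cauchy's formula, $(C,\tilde C)$ is mapped to $h+Rh$, where $R$ is a compact operator. So the range contains a closed subspace of finite codimension, and is therefore closed. It is also dense, because by Runge's theorem the functions $\beta C(z)$ with $C$ a polynomial are dense in $\mathcal A$. ∎

### 4.3. Solutions on a half-line

We consider the equation
$$-u''+Vu+f(\tau a\,uu^*)u=\mu u \tag{12}$$
for $\mathcal A$-valued $u$. Here $\tau$ is real and small, and $f$ is defined by its power series. Differentiability below is over $\mathbb R$. Let $\mathcal W=L^2((0,\infty),(1+t)^2dt)$, which embeds in $L^1$.

**Lemma 7.** *For $(W,\tau,b)$ near $(0,0,1)$ in $\mathcal W\times\mathbb R\times\mathcal A$, equation (12) with $V=V_++W$ has a solution $u=be^{-kx}y$ on $[0,\infty)$, with $y\in C_b([0,\infty),\mathcal A)$ and $(u,u')(0)=bU\in\mathcal A^2$. Both $y$ and $U$ are $C^1$ functions of $(W,\tau,b)$. For $\tau=0$, $U=U(W)$ is independent of $b$, and*
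$$U(0)=\mathbf e,\qquad\det(\mathbf e,U'(0)W)=-\int_0^\infty Wp^2e^{-2kt}\,dt. \tag{13}$$

*Proof.* By variation of constants, it suffices to solve $y=p+\mathcal K[Qy]$, where
$$Q=W+f\big(\tau abb^*e^{-(k+k^*)t}yy^*\big),$$
$$\mathcal K[g](x)=\int_x^\infty\big(p(x)\tilde p(t)-\tilde p(x)p(t)e^{-2k(t-x)}\big)g(t)\,dt .$$
We seek $\zeta=y-p$ in the space $\mathcal Y$ of continuous $\mathcal A$-valued functions with finite norm
$$\sup_x\|\zeta(x)\|+\Big(\int_0^\infty|\zeta(x)|_\infty^2dx\Big)^{1/2}.$$
There are three terms to estimate.

*The term $\mathcal K[W\zeta]$.* By (10),
$$\|\mathcal K[W\zeta](x)\|\lesssim\int_0^\infty|W|\big((1+t)|\zeta|_\infty+\|\zeta\|\big)dt\lesssim\|W\|_{\mathcal W}\|\zeta\|_{\mathcal Y}.$$
Also $|\mathcal K[W\zeta](x)|_\infty\lesssim\|\zeta\|_{\mathcal Y}\int_x^\infty|W|$, and Hardy's inequality gives $\|\int_x^\infty|W|\,\|_{L^2}\le2\|W\|_{\mathcal W}$. So this term is a bounded bilinear map $\mathcal W\times\mathcal Y\to\mathcal Y$.

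*The term $\mathcal K[Wp]$.* We show that it is bounded from $\mathcal W$ to $\mathcal Y$. By density, take $W$ compactly supported. The supremum norm is handled by Hardy's inequality again. In the $\mathcal A$-norm, all contributions are $O(\|W\|_{L^1})$ except the one where $\partial_\mu$ falls on the exponential. With $t=x+s+n\ell$, that contribution is
$$2k'\tilde p(x)\int_0^\ell p(x+s)^2e^{-2ks}\sum_{n\ge0}(s+n\ell)W(x+s+n\ell)z^n\,ds .$$
By (11) and Cauchy–Schwarz, its $L^2(\partial\Omega)$-norm is $O(\|W\|_{\mathcal W})$, uniformly in $x$.

*The nonlinear term.* By (10), for small $\tau$ the function $(Q-W)y$ depends smoothly on $(\tau,b,\zeta)$ in the norm $\sup_t(1+t)^3\|\cdot\|$. Again by (10), $\mathcal K$ is bounded from this norm to $\mathcal Y$.

At $W=0$, $\tau=0$ the equation reads $\zeta=0$, so the implicit function theorem applies. Finally,
$$U=\Big(1+\int_0^\infty\tilde pQy\,dt\Big)\mathbf e-\Big(\int_0^\infty e^{-2kt}pQy\,dt\Big)\tilde{\mathbf e}.$$
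The same estimates apply to these integrals, and (13) follows. ∎

For $U=(U_1,U_2)$, put $U^\sharp=(U_1^*,-U_2^*)$. If $u$ is the solution of Lemma 7 with $b=1$, then $u^*(-L-x)$ solves (12) on $x\le-L$ with potential $\overline{(V_++W)(-L-x)}$. Its Cauchy data at $-L$ are $U^\sharp$.

### 4.4. A linear problem for which every $\mu\in\Omega$ is an eigenvalue

Choose $\phi\in C_c^\infty(0,\ell)$ with $\phi\ge0$ and $\int\phi=1$. Since $p(0)=1$, we can concentrate $\phi$ so close to $0$ that $\beta=\int\phi\,p^2e^{-2kt}dt$ has no zeros near $K$. For $C\in\mathfrak h$, set $W_C(t)=\sum c_n\phi(t-n\ell)$. Then $W_C$ and $W_C'$ lie in $\mathcal W$, and
$$\int_0^\infty W_C\,p^2e^{-2kt}dt=\beta C(z).$$

Given $v\in L^1(-L,0)$ with transfer matrix $T$, and $\xi=(C,\tilde C,b-1)\in\mathfrak h^2\times\mathcal A$, define
$$V_\xi(x)=\begin{cases}(V_++W_C)(x),&x>0,\\ v(x),&-L\le x\le0,\\ \overline{(V_++W_{\tilde C})(-L-x)},&x<-L.\end{cases}$$
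For $\tau=0$, the two half-line solutions join to a solution on $\mathbb R$ exactly when
$$\Psi(\xi,T):=T\,U(W_{\tilde C})^\sharp-b\,U(W_C)=0 .$$

Regard $T\in\mathcal A^{2\times2}$ as a free parameter. The matrix $T_0=\exp((m+m^*)E_-)$ maps $\mathbf e^\sharp$ to $\mathbf e$, so $\Psi(0,T_0)=0$. Using (13) and $\det(X^\sharp,Y^\sharp)=-\det(X,Y)^*$, we find
$$\det\big(\mathbf e,\ \partial_\xi\Psi(0,T_0)(C,\tilde C,\delta b)\big)=\beta C(z)+(\beta\tilde C(z))^* .$$
Variations of $b$ alone produce $\mathcal A\mathbf e$, which is the kernel of $\det(\mathbf e,\cdot)$. By Lemma 6, $\partial_\xi\Psi(0,T_0)$ is therefore onto $\mathcal A^2$.

From now on, restrict $\xi$ to the real orthogonal complement of the kernel of this derivative. For $T$ near $T_0$, the implicit function theorem gives a small solution $\xi(T)$, continuous in $T$, at which $\partial_\xi\Psi$ is invertible. By Lemma 5 we can choose $v$ whose transfer matrix is such a $T$. We obtain decaying solutions $u_\mu$ for all $\mu\in\Omega$.

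We now make two adjustments to $v$. Each changes $T$ arbitrarily little, and we update $\xi=\xi(T)$ after each.

**First adjustment.** We arrange that
$$N:=\int_{\mathbb R}|u_0|^2u_0^2\,dx\neq0. \tag{14}$$
Suppose $N=0$. At the right end of $v$, append three pieces: an approximation of $D_\theta$ as in (8), a free interval of length $\theta^{-4}$, and an approximation of $D_\theta^{-1}$. Take $\theta$ large and positive. Then $D_\theta^{-1}P_{\theta^{-4}}D_\theta$ is close to the identity, so the old contributions to $N$ change little.

For fixed $\theta$, the solution $u_0$ stays bounded in the first and third pieces as their lengths tend to zero. Their contributions can thus be made negligible. On the free interval $u_0$ equals $\theta(u_0(0)+o(1))$. Hence the new $N$ tends to $|u_0(0)|^2u_0(0)^2$ as $\theta\to\infty$. This is nonzero because $u_0(0)$ is close to $1$.

**Second adjustment.** By an $L^1$-small change, which preserves (14), make $v$ smooth and make $V_\xi$ continuous at $0$ and $-L$. Then, by convex interpolation on a very short interval, make $v$ equal to $iM$ on a subinterval $I_0$. For $M>0$ this leaves $\operatorname{Im}V_\xi$ bounded below independently of $M$. Choosing $M$ first and the interval afterwards, we get
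$$V_{\xi_0}=iM\ \text{ on }I_0,\qquad M>\max\{0,-\inf\operatorname{Im}V_{\xi_0}\}. \tag{15}$$
Here $\xi_0=\xi(T)$ for the final $v$, which is now fixed.

### 4.5. The nonlinear problem

Put $V_-(x)=\overline{V_+(-L-x)}$, $\chi=(1+\tanh x)/2$ and $V_\infty=\chi V_++(1-\chi)V_-$. The map $\xi\mapsto V_\xi-V_\infty$ is continuous and affine into the weighted space $\mathcal H=\{g:(1+|x|)(|g|+|g'|)\in L^2\}$.

Let $G_\epsilon$ be convolution with a Gaussian of width $\epsilon\le1$, with $G_0$ the identity. Then
$$\|(1+|x|)(G_\epsilon g-g)\|_{L^2}+\|G_\epsilon g-g\|_{L^\infty}\lesssim\epsilon^{1/2}\|g\|_{\mathcal H}. \tag{16}$$
For $\epsilon>0$, the potential $V_{\xi,\epsilon}=V_\infty+G_\epsilon(V_\xi-V_\infty)$ is bounded and real-analytic, and $V_{\xi,\epsilon}-V_\pm\to0$ at $\pm\infty$.

Consider (12) with this potential. Take the left solution of amplitude $1$ from Lemma 7, and continue it across $[-L,0]$ by solving (12) as an ODE in $\mathcal A^2$. From its Cauchy data at $0$, subtract those of the right solution of amplitude $b$. Call the difference $\hat\Psi(\xi,\epsilon,\tau)$.

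By Lemma 7 and (16), $\hat\Psi$ and $\partial_\xi\hat\Psi$ are continuous near $(\xi_0,0,0)$. Also $\hat\Psi(\xi,0,0)=\Psi(\xi,T)$. The implicit function theorem gives a zero $\xi(\epsilon,\tau)$, which tends to $\xi_0$ as $(\epsilon,\tau)\to0$.

Fix small $\epsilon,\tau>0$, and let $V=V_{\xi(\epsilon,\tau),\epsilon}$. Then $V$ is uniformly close to $V_{\xi_0}$, and the new solutions $u_\mu$ still satisfy (14). We check the three assertions of the theorem.

*The family.* For real $\mu\in(\mu_-,\mu_+)$ we have $u_\mu^*=\bar u_\mu$ and $\operatorname{Re}k>0$. So $u_\mu$ decays exponentially and depends continuously on $\mu$ in $D$. Such $\mu$ lie in the resolvent sets of both periodic operators $-\partial_x^2+V_\pm$. Patching their resolvents with cutoffs inverts $H-\mu$ modulo compact operators, so $H-\mu$ is Fredholm. Therefore
$$\psi_\mu=\sqrt{\tau a(\mu)}\,u_\mu,\qquad0<\mu<\mu_+,$$
are solitons of (1). Since $a(0)=0$, we have $Hu_0=0$ and $\psi_\mu\to0$ as $\mu\downarrow0$.

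*Simplicity.* Multiply (12) by $u_0$, integrate, divide by $\mu$, and let $\mu\downarrow0$. This gives
$$\int u_0^2=\tau a'(0)f'(0)N\ne0 .$$
The kernel of $H$ is one-dimensional, because the Wronskian of two of its elements is constant and integrable. The range is $\{h:\int hu_0=0\}$. So $L^2=\ker H\oplus\operatorname{ran}H$, and $0$ is isolated and algebraically simple.

*$V$ is in none of the three classes.* By (15), $\sup B>-\inf B$. So $V$ is neither real nor PT-symmetric. If $V=c-g^2+ig'$, then $g'\ge M/2$ on $I_0$. The oscillation of $g^2$ on $I_0$ is then at least $(M|I_0|/4)^2$. But $A=c-g^2$ is arbitrarily close to $0$ on $I_0$ when $\epsilon$ and $\tau$ are small, a contradiction. ∎

## 5. A compactly supported counterexample

**Proposition 8.** *Let $f(s)=-2s$, and let $\alpha\in\mathbb C$ be neither real nor imaginary. For suitable $L>0$, equation (1) with $V=\alpha(\delta_0-\delta_L)$ has a continuous family of exponentially localized solutions, parametrized by an interval of negative $\mu$.*

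This potential is not real. It is not PT-symmetric, since $\bar\alpha\ne-\alpha$. It is not Wadati, since $g$ would be a step function and $g^2$ would have no point masses.

*Proof.* Let $\mu=-\kappa^2$, and take $\psi=\kappa\operatorname{sech}\kappa(x-y)$ for $x<0$. At $0$, the derivative $\psi'$ jumps by $\alpha\psi(0)$. In the subsequent free evolution, $J=\psi(0)^2\operatorname{Im}\alpha\neq0$ is constant, and $r=|\psi|$ conserves
$$r'^2+J^2/r^2-\kappa^2r^2+r^4 .$$
The effective potential is strictly convex in $r^2$, tends to infinity at both ends, and has its minimum at some $r^2>\kappa^2/2$. So for large $y$ the motion $(r,r')$ is periodic and nonconstant, and its period $\Pi(\kappa,y)$ is smooth.

As $y\to\infty$, the initial data $(\psi,\psi')$ tend to zero, while the orbit must still reach $r^2>\kappa^2/2$. Hence $\Pi\to\infty$. Choose $(\kappa_0,y_0)$ with $\partial_y\Pi\ne0$, and put $L=\Pi(\kappa_0,y_0)$. For $\kappa$ near $\kappa_0$, the equation $\Pi(\kappa,y)=L$ has a smooth solution $y(\kappa)$.

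For these parameters, $(\psi,\psi')(L-)=e^{i\theta}(\psi,\psi')(0+)$ for some $\theta$. The jump at $L$ undoes the jump at $0$. Thus $\psi=e^{i\theta}\kappa\operatorname{sech}\kappa(x-L-y)$ for $x>L$. ∎

## References

1. T. Dohnal, P. Siegl, *Bifurcation of nonlinear eigenvalues in problems with antilinear symmetry*, arXiv:1504.00054.
2. J. Yang, *Necessity of PT symmetry for soliton families in one-dimensional complex potentials*, arXiv:1310.4490.
3. E. N. Tsoy, I. M. Allayarov, F. Kh. Abdullaev, *Stable localized modes in asymmetric waveguides with gain and loss*, Opt. Lett. 39 (2014), 4215.
4. V. V. Konotop, D. A. Zezyulin, *Families of stationary modes in complex potentials*, arXiv:1408.2719.
5. S. Nixon, J. Yang, *Bifurcation of soliton families from linear modes in non-PT-symmetric complex potentials*, arXiv:1509.07057.
6. J. Yang, *Analytical construction of soliton families in one- and two-dimensional nonlinear Schrödinger equations with nonparity-time-symmetric complex potentials*, Stud. Appl. Math. 147 (2021).
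7. Y. Kominis et al., *Continuous families of solitary waves in non-symmetric complex potentials: a Melnikov theory approach*, Chaos Solitons Fractals 118 (2019), 222–233.
8. D. A. Zezyulin, A. O. Slobodyanyuk, G. L. Alfimov, *On non-existence of continuous families of stationary nonlinear modes for a class of complex potentials*, arXiv:2104.11920.
9. S. Chandramouli, R. Carretero-González, D. J. Frantzeskakis, P. G. Kevrekidis, *Bright solitons in non-Hermitian systems: exploring the interplay of PT symmetry and Wadati structure*, arXiv:2610.36706.
10. J. Yang, *Can parity-time-symmetric potentials support continuous families of non-parity-time-symmetric solitons?*, arXiv:1309.1652; *Symmetry breaking of solitons in one-dimensional parity-time-symmetric optical potentials*, arXiv:1408.0687.
11. D. E. Edmunds, W. D. Evans, *Spectral Theory and Differential Operators*, Oxford University Press, 1987.
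12. S. Smale, *An infinite dimensional version of Sard's theorem*, Amer. J. Math. 87 (1965), 861–866.
13. D. Morgenstern, *Unendlich oft differenzierbare nicht-analytische Funktionen*, Math. Nachr. 12 (1954), 74.
14. P. L. Duren, *Theory of $H^p$ Spaces*, Academic Press, 1970.
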